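\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\G{{\mathcal G}}
\newcommand\J{{\mathcal J}}
\newcommand\K{{\mathcal K}}
\newcommand\me{\mathbf{Meas}}
\newcommand\maps{\colon}
\newcommand\To{\Rightarrow}
\newcommand\direct{\int^{\oplus}}
\newcommand\extd{\mathrm{d}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}

\title{\bf Infinite-Dimensional Representations of 2-Groups:\\
A Short Proof of the Structure Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2-group can be represented on a `measurable category', whose objects are
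measurable fields of Hilbert spaces. Such representations have intertwiners
between them, and these in turn have 2-intertwiners. Baez, Baratin, Freidel and
Wise described all three layers geometrically for every skeletal measurable
2-group. We give a short, self-contained proof of their structure theorems. The
main step is to write all the functors in a given equation over one family of
measures, after which natural transformations compose pointwise. The analysis
reduces to the Gram--Schmidt process and the Radon--Nikodym theorem for finite
measures; in particular, no disintegration theorem is needed. We also recover
their criteria for equivalence and indecomposability. Finally, we show that every
retract of a representation is a 2-summand, which corrects their classification
of `irretractable' representations.
\end{abstract}

\tableofcontents

\section{Introduction}

Linear algebra becomes computable once linear maps are written as matrices. The
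same is true of higher linear algebra, where the entries of a matrix are
themselves vector spaces. The passage to infinite dimensions follows this analogy:

\begin{center}
{\small
\begin{tabular}{c|c}
\hline
finite dimensions & infinite dimensions \\ \hline
finite set & measurable space \\
list of vector spaces & measurable field of Hilbert spaces \\
matrix of vector spaces & field of Hilbert spaces on a product \\
matrix of linear maps & field of operators on a product \\
direct sum & direct integral \\ \hline
\end{tabular}}
\end{center}

\noindent
The last line is the troublesome one. A direct integral needs a measure, so each
matrix brings its own measures along. Two matrices are then awkward to compare,
much as two fractions are. Our goal is to show that the usual remedy, a common
denominator, removes most of the technical work from the representation theory of
2-groups.

\subsection{Representations}

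Barrett and Mackaay \cite{BM} represented 2-groups on the finite-dimensional
2-vector spaces of Kapranov and Voevodsky \cite{KV}. They found that intertwiners
give equivariant vector bundles over finite sets. To accommodate Lie 2-groups,
Yetter \cite{Y} introduced the category $H^X$ of measurable fields of Hilbert
spaces on a space $X$. Representations on such categories were first studied by
Crane and Yetter \cite{CY} and Crane and Sheppeard \cite{CS}.

The subject was developed systematically by Baez, Baratin, Freidel and Wise
\cite{BBFW}. A skeletal 2-group amounts to a group $G$ acting on an abelian group
$H$, and hence on the group $H^*$ of characters $H\to\C^\times$. Their main result
consists of three structure theorems \cite[Thms.\ 49, 57, 67]{BBFW}, one for each
line of the following dictionary:

\begin{center}
{\small
\begin{tabular}{c|c}
\hline
representation theory & geometry \\ \hline
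representation on $H^X$ & $G$-space $X$ with an equivariant map to $H^*$ \\[.4em]
intertwiner from $H^X$ to $H^Y$ & equivariant family of measures carried by $Y\times_{H^*}X$, \\
 & with an equivariant bundle of Hilbert spaces \\[.4em]
2-intertwiner & equivariant bundle map \\ \hline
\end{tabular}}
\end{center}

\noindent
We prove these below as Theorems \ref{reps}, \ref{ints} and \ref{2ints}, for the
same 2-groups, representations and intertwiners.

\subsection{The proof}

The proof in \cite{BBFW} is the only earlier one we know; later accounts such as
\cite{BW,Chen} refer back to it. It has three substantial ingredients, and we
replace each of them.

The first is the theorem that a bounded natural transformation between matrix
functors is given by a field of operators \cite[Thm.\ 34]{BBFW}. This is proved
there by applying the theory of decomposable operators at each point $y$, and then
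passing from equal to equivalent to arbitrary families of measures. The second is
a calculus of Radon--Nikodym derivatives for measures that need not be equivalent
\cite[App.\ A.2]{BBFW}, used to compose such transformations. Instead, we rewrite
all the functors at hand over the \emph{sum} of their measures, allowing the Hilbert
spaces to vanish. Only the case of equal measures is left. We settle it directly
in Lemma \ref{common}, and composition is then pointwise. One small lemma on
sections makes all our choices jointly measurable, a point treated only briefly
in \cite{BBFW}.

The third ingredient is the description of equivalences between measurable
categories and the reduction of measurable functors to matrices
\cite[Lemmas 39--41, Thm.\ 44]{BBFW}. This uses Yetter's classification of
invertible functors, and also his composition theorem, which rests on Maharam's
disintegration theorem. Instead, we evaluate an equivalence on fields supported at
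one point (Prop.\ \ref{pullback}). We never need a formula for the composite of
two general matrix functors.

The individual devices are classical. Multiplying by the square root of a density
with respect to a dominating measure goes back to Kakutani \cite{Kak} and to
Mackey's intrinsic Hilbert space \cite{Mac}. The estimate in Lemma \ref{common} is
the one in von Neumann's description of decomposable operators
\cite[Part II, Chap.\ 2]{Dix}. Lemma \ref{sections} uses a rapidly convergent
sequence depending on a parameter, as do Stricker and Yor \cite{SY}; compare
Moore \cite{Moore}. Its corollary is a form of Doob's theorem on measurable
densities \cite{Doob}. Yetter \cite{Y} already tests natural transformations on
line bundles. Testing on a generator is also standard for $W^*$-categories
\cite{Rie,HNP}, although $H^X$ is not such a category when $X$ is uncountable.

Two statements in \cite{BBFW} need attention. First, 2-morphisms are bounded by
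definition, so geometric data come from representation theory only when they are
bounded. The structure theorems there do not mention this; we state it, and so
obtain exact bijections. Second, one of the later results of \cite{BBFW}, the
classification of irretractable representations, is false as stated. We give a
counterexample and the correct statement in Section \ref{retracts}.

\subsection{Plan of the paper}

Section \ref{sec2} recalls the algebraic definitions. Section \ref{sec3} contains
the analysis, and Section \ref{sec4} proves the structure theorems and applies
them. The textbook facts we quote are stated in Appendix \ref{tools}. No result of
\cite{BBFW,CY,Y} is assumed.

{\bf Nota bene:} all measurable spaces are standard Borel spaces and all 2-groups
are strict. Fields and their sections are always measurable and defined at every
point. Theorem numbers in \cite{BBFW} refer to the arXiv version.

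\section{Representations of 2-groups}
\label{sec2}

We describe a 2-group $\G$ by its crossed module $(G,H,\rhd,\partial)$. It has one
object, a morphism for each $g\in G$, and a 2-morphism
$(g,h)\maps g\To\partial(h)g$ for each $g\in G$ and $h\in H$. The vertical and
horizontal composites are
\[
 (\partial(h)g,h')\cdot(g,h)=(g,h'h),\qquad
 (g',h')\circ(g,h)=(g'g,\,h'(g'\rhd h)).
\]
In particular $(g,h)=(1,h)\circ 1_g$. We call $\G$ {\bf skeletal} if $\partial$ is
trivial.

A {\bf representation} of $\G$ in a 2-category is a strict 2-functor $\rho$. Let
$\G$ be skeletal, with representations $\rho_1,\rho_2$ on objects $V_1,V_2$. An
{\bf intertwiner} is a morphism $\phi\maps V_1\to V_2$ together with 2-isomorphisms
$\phi(g)\maps\rho_2(g)\phi\To\phi\rho_1(g)$ satisfying
\begin{align}
 \phi(g'g)&=[\phi(g')\circ 1_{\rho_1(g)}]\cdot[1_{\rho_2(g')}\circ\phi(g)],
   \label{old1}\\
 [1_\phi\circ\rho_1(g,h)]\cdot\phi(g)&=\phi(g)\cdot[\rho_2(g,h)\circ 1_\phi].
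   \label{old2}
\end{align}
The first equation forces $\phi(1)=1_\phi$. A {\bf 2-intertwiner} is a 2-morphism
$m\maps\phi\To\psi$ with
\begin{equation}\label{old3}
 \psi(g)\cdot[1_{\rho_2(g)}\circ m]=[m\circ 1_{\rho_1(g)}]\cdot\phi(g).
\end{equation}
Intertwiners joined by an invertible 2-intertwiner are {\bf equivalent}. So are
representations joined by an intertwiner that is invertible up to equivalence.

These equations become shorter if we let $G$ act, on the right, on the category of
morphisms from $V_1$ to $V_2$:
\[
 \phi^g=\rho_2(g)^{-1}\phi\,\rho_1(g),\qquad
 m^g=1_{\rho_2(g)^{-1}}\circ m\circ 1_{\rho_1(g)}.
\]

\begin{lemma}\label{formal}
To make $\phi$ an intertwiner is to give 2-isomorphisms
$\theta_g\maps\phi\To\phi^g$, subject to
\begin{align}
 \theta_{g'g}&=(\theta_{g'})^g\cdot\theta_g &&\text{for all } g,g'\in G,\label{new1}\\
 1_\phi\circ\rho_1(1,h)&=\rho_2(1,h)\circ 1_\phi &&\text{for all } h\in H.\label{new2}
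\end{align}
A 2-morphism $m\maps\phi\To\psi$ is a 2-intertwiner exactly when
\begin{equation}\label{new3}
 \theta^\psi_g\cdot m=m^g\cdot\theta^\phi_g\qquad\text{for all } g\in G.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta_g=1_{\rho_2(g)^{-1}}\circ\phi(g)$. Whiskering (\ref{old1}) by
$\rho_2(g'g)^{-1}$ gives (\ref{new1}), and whiskering (\ref{old3}) by
$\rho_2(g)^{-1}$ gives (\ref{new3}). Since
$\rho_i(g,h)=\rho_i(1,h)\circ 1_{\rho_i(g)}$, the exchange law turns (\ref{old2})
into
\[
 [1_\phi\circ\rho_1(1,h)\circ 1_{\rho_1(g)}]\cdot\phi(g)
 =[\rho_2(1,h)\circ 1_\phi\circ 1_{\rho_1(g)}]\cdot\phi(g).
\]
Cancelling $\phi(g)$ and $\rho_1(g)$ leaves (\ref{new2}). Every step is reversible.
\end{proof}

The reduction of (\ref{old2}) to the case $g=1$ appears in \cite{BM}. Note that any
2-isomorphism $m\maps\phi\To\psi$ carries an intertwiner structure on $\phi$ to an
equivalent one on $\psi$, defined by (\ref{new3}).

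\section{Measurable categories}
\label{sec3}

\subsection{Measurable fields and direct integrals}

A {\bf kernel} $\lambda$ is a family of measures $\lambda_y$ on $X$, indexed by
$y\in Y$, such that $y\mapsto\lambda_y(B)$ is bounded and measurable for each
measurable $B\subseteq X$. These are the `measurable families of measures' of
\cite{BBFW}. A statement about $(y,x)$ holds {\bf\boldmath $\lambda$-a.e.}\ if, for
\emph{every} $y$, it holds for $\lambda_y$-almost every $x$. Likewise the relations
$\le$, $\ll$ and $\sim$ (having the same null sets) between kernels are meant for
every $y$.

Every field of Hilbert spaces has a {\bf frame}: a sequence of sections whose
nonzero values at each point form an orthonormal basis. Let $T$ be a field on
$Y\times X$ with frame $e_j$. We write $L^2(T,\lambda)$ for the field on $Y$ with
fibers
\[
 L^2(T,\lambda)_y=\direct_X\extd\lambda_y\,T_{y,x}.
\]
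Its measurable structure is generated by the vector fields
$y\mapsto 1_Be_j(y,\cdot)$, with $B$ in a countable algebra generating the
measurable subsets of $X$. These are total in each fiber and have measurable inner
products. Every bounded section $\xi$ of $T$ gives a section $y\mapsto\xi(y,\cdot)$
of $L^2(T,\lambda)$, so the structure is independent of our choices. In the other
direction:

\begin{lemma}\label{sections}
For every section $s$ of $L^2(T,\lambda)$ there is a section $\xi$ of $T$ such that
$\xi(y,\cdot)$ represents $s_y$ for every $y$.
\end{lemma}

\begin{proof}
List the finite linear combinations of the $1_Be_j$ with complex rational
coefficients as $\xi_1,\xi_2,\dots$. Let $n(k,y)$ be the least $n$ with
$\|\xi_n(y,\cdot)-s_y\|<2^{-k}$. This is measurable in $y$, so
$\eta_k(y,x)=\xi_{n(k,y)}(y,x)$ is a section of $T$. Let $\xi=\lim_k\eta_k$ on the
measurable set where the sequence is Cauchy, and $\xi=0$ elsewhere. For each $y$,
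\[
 \int_X\extd\lambda_y\sum_k\|\eta_k(y,x)-s_y(x)\|^2\le\sum_k4^{-k}<\infty,
\]
so $\eta_k(y,x)\to s_y(x)$ for $\lambda_y$-almost every $x$.
\end{proof}

\begin{cor}\label{density}
If $t\le\lambda$ are kernels, there is a measurable $p\maps Y\times X\to[0,1]$ with
$t_y=p(y,\cdot)\lambda_y$ for every $y$. We write $t=p\lambda$.
\end{cor}

\begin{proof}
The derivatives $s_y=\extd t_y/\extd\lambda_y$ take values in $[0,1]$. They form a
section of $L^2(\C,\lambda)$, since $\langle 1_B,s_y\rangle=t_y(B)$ is measurable.
Apply Lemma \ref{sections} and put $p=\min(|\xi|,1)$.
\end{proof}

\subsection{The 2-category of measurable categories}

We now recall the target 2-category $\me$.

\subsubsection*{Objects}

The $C^*$-category $H^X$ has fields of Hilbert spaces on $X$ as objects. Its
morphisms are {\bf bounded} fields of operators, meaning those with
$\sup_x\|b_x\|<\infty$. We write $\J$ for the constant field $\C$, and $\C_x$ for the
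field with fiber $\C$ at $x$ and $0$ elsewhere. Thus a morphism $\J\to\K$ is a
bounded section of $\K$, and a morphism $\C_x\to\K$ is a vector in $\K_x$.

A {\bf\boldmath $C^*$-functor} is a functor that is linear on morphisms and preserves
adjoints. It is a {\bf\boldmath $C^*$-equivalence} if some $C^*$-functor is inverse to
it up to bounded natural isomorphism. The objects of $\me$ are the $C^*$-categories
$C^*$-equivalent to some $H^X$.

\subsubsection*{Morphisms}

A field $T$ on $Y\times X$ and a kernel $t$ define a $C^*$-functor
$(T,t)\maps H^X\to H^Y$. It sends $\K$ to $L^2(T\otimes\K,t)$, so that
\[
 (T\K)_y=\direct_X\extd t_y\,T_{y,x}\otimes\K_x,
\]
and it sends a morphism $b$ to the pointwise action of $1\otimes b_x$. We call
$(T,t)$ a {\bf matrix functor} if $T_{y,x}\ne0$ $t$-a.e. A {\bf measurable functor}
is a $C^*$-functor boundedly naturally isomorphic to a composite $F'TF$, where $T$
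is a matrix functor and $F,F'$ are $C^*$-equivalences. These are the morphisms of
$\me$.

A measurable map $f\maps Y\to X$ has a {\bf pullback} $H^f\maps H^X\to H^Y$, given by
$(H^f\K)_y=\K_{f(y)}$. It is canonically isomorphic to the matrix functor
$(\C,\delta_{f(y)})$, and $H^fH^{f'}=H^{f'f}$. If $f\maps X\to X'$ and
$k\maps Y'\to Y$ are measurable isomorphisms, the substitution $x'=f(x)$ identifies
\begin{equation}\label{subst}
 H^k\,(T,t)\,H^f\quad\text{with}\quad
 \bigl(T_{k(y'),f^{-1}(x')},\ f_*t_{k(y')}\bigr).
\end{equation}
This merely relabels points, and two relabellings in succession give the
relabelling for the composite maps. So we treat (\ref{subst}) as an equality.

\subsubsection*{2-Morphisms}

The 2-morphisms of $\me$ are the {\bf bounded} natural transformations: those whose
components have a common bound. The definitions of Section \ref{sec2} make sense
among all $C^*$-categories, $C^*$-functors and bounded natural transformations. So
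we shall not need to know that measurable functors are closed under composition.

We first describe natural transformations over a common kernel. Here the fields
$T$ and $T'$ may vanish anywhere.

\begin{lemma}\label{common}
A bounded field of operators $a\maps T\to T'$ on $Y\times X$ gives a bounded natural
transformation $(T,\lambda)\To(T',\lambda)$, acting pointwise by $a_{y,x}\otimes1$.
Every natural transformation $\alpha\maps(T,\lambda)\To(T',\lambda)$ arises in this
way, and determines $a$ $\lambda$-a.e.
\end{lemma}

\begin{proof}
The field $a\otimes1$ preserves bounded sections and commutes with every
$1\otimes b$. This proves the first claim.

Given $\alpha$, put $A=\alpha_\J$. This is a morphism of $H^Y$, so
$C=\sup_y\|A_y\|$ is finite. Naturality with respect to a bounded section
$\eta\maps\J\to\K$ says that
\begin{equation}\label{yoneda}
 (\alpha_\K)_y(\xi\otimes\eta)=(A_y\xi)\otimes\eta
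 \qquad\text{for }\xi\in L^2(T,\lambda)_y.
\end{equation}
Taking $\K=\J$ and $\eta=1_B$, we get
$\|1_BA_y\xi\|=\|A_y(1_B\xi)\|\le C\|1_B\xi\|$ for every measurable $B$. Hence
\begin{equation}\label{pointwise}
 \|(A_y\xi)(x)\|\le C\|\xi(x)\|\qquad\text{for $\lambda_y$-almost every }x.
\end{equation}

Let $e_j$ be a frame of $T$. By Lemma \ref{sections}, $Ae_j$ is represented by a
section $u_j$ of $T'$. Let $N\subseteq Y\times X$ be the set where
\[
 \Bigl\|\sum c_ju_j\Bigr\|>C\,\Bigl\|\sum c_je_j\Bigr\|
\]
for some finite list of complex rationals $c_j$. It is measurable, and
$\lambda$-null by (\ref{pointwise}). At each point outside $N$, the rule
$e_j\mapsto u_j$ extends to an operator $a_{y,x}$ of norm at most $C$. Put $a=0$ on
$N$. Then each $ae_j$ is a section, so $a$ is measurable.

By (\ref{yoneda}), $(\alpha_\K)_y$ agrees with $a\otimes1$ on the vectors
$e_j(y,\cdot)\otimes\eta$. These are total, since $\eta$ may be any $1_B$ times any
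member of a frame of $\K$. So $a$ induces $\alpha$. Finally, any field inducing
$\alpha$ must send each $e_j$ to $u_j$ $\lambda$-a.e.
\end{proof}

For arbitrary kernels $t,t'$, let $\extd t_y/\extd t'_y$ be the density of the part
of $t_y$ that is absolutely continuous with respect to $t'_y$. The {\bf geometric
mean} is $\sqrt{tt'}=\sqrt{\extd t/\extd t'}\;t'$. If $t=p\lambda$ and
$t'=p'\lambda$, that part is $1_{\{p'>0\}}p\lambda$, so
\begin{equation}\label{fractions}
 \frac{\extd t}{\extd t'}=\frac{p}{p'}\quad t'\text{-a.e.},\qquad
 \sqrt{tt'}=\sqrt{pp'}\,\lambda.
\end{equation}

\begin{theo}\label{matrix}
Let $(T,t),(T',t')\maps H^X\to H^Y$ be matrix functors. A bounded field of operators
$a\maps T\to T'$ gives a bounded natural transformation
$[a]\maps(T,t)\To(T',t')$, acting pointwise by
\[
 \sqrt{\frac{\extd t_y}{\extd t'_y}}\;a_{y,x}\otimes1.
\]
Every natural transformation $(T,t)\To(T',t')$ has this form, and $[a]=[b]$ if and
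only if $a=b$ $\sqrt{tt'}$-a.e.
\end{theo}

\begin{proof}
Take any kernel $\lambda\ge t,t'$, for instance $t+t'$. By Cor.\ \ref{density},
$t=p\lambda$ and $t'=p'\lambda$. Let $T^p$ be the field equal to $T$ where $p>0$ and
to $0$ elsewhere. Multiplication by $\sqrt p$ is a unitary natural isomorphism
$(T,t)\cong(T^p,\lambda)$, and similarly $(T',t')\cong(T'^{\,p'},\lambda)$. By
(\ref{fractions}), these isomorphisms turn $[a]$ into the pointwise action of
$1_{\{pp'>0\}}a$.

Every bounded field $T^p\to T'^{\,p'}$ has the form $1_{\{pp'>0\}}a$. By
(\ref{fractions}) again, it vanishes $\lambda$-a.e.\ exactly when $a$ vanishes
$\sqrt{tt'}$-a.e. Now apply Lemma \ref{common}.
\end{proof}

In particular, natural transformations between matrix functors are automatically
bounded. To compose $[a]$ with $[a']\maps(T',t')\To(T'',t'')$, use
$\lambda=t+t'+t''$ in the above proof. Pointwise actions compose pointwise, so
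\begin{equation}\label{comp}
 [a']\cdot[a]=[1_{\{p'>0\}}\,a'a].
\end{equation}
If $t'$ is equivalent to $t$ or to $t''$, then $p'>0$ $\sqrt{tt''}$-a.e. Thus
\begin{equation}\label{easycomp}
 [a']\cdot[a]=[a'a]\qquad\text{whenever } t'\sim t\text{ or }t'\sim t''.
\end{equation}

\section{Representations on measurable categories}
\label{sec4}

\subsection{Main results}

As in \cite{BBFW}, we study representations $\rho$ on $H^X$ for which every
$\rho(g)$ is a pullback. Theorem \ref{reps} describes these by a right action of $G$
on $X$ and an equivariant map $\chi\maps X\to\hom(H,\C^\times)$.

Let $H^*$ be the group of measurable, or equivalently continuous, homomorphisms
$H\to\C^\times$, with the compact-open topology. A 2-group is {\bf measurable} if
$G$, $H$ and $H^*$ are second countable locally compact Hausdorff groups, and
$\partial$ and the actions of $G$ on $H$ and $H^*$ are measurable. A representation
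is then {\bf measurable} if the action $X\times G\to X$ is measurable and $\chi$ is a
measurable map into $H^*$.

Now let $\rho_1,\rho_2$ be measurable representations of a skeletal measurable
2-group, given by $\chi_1\maps X\to H^*$ and $\chi_2\maps Y\to H^*$. For $z=(y,x)$
write $zg=(yg,xg)$. For a kernel $\mu$, put
\[
 \mu^{(g)}_y(B)=\mu_{yg^{-1}}(Bg^{-1}).
\]
We call $\mu$ {\bf equivariant} if $\mu^{(g)}\sim\mu$ for all $g$, and
{\bf fiberwise} if $\chi_1(x)=\chi_2(y)$ $\mu$-a.e.

\begin{defn}
Let $(\phi,\mu)$ be a matrix functor with $\mu$ equivariant. A {\bf cocycle} on it
consists of a bounded field of operators $\Phi^g_z\maps\phi_z\to\phi_{zg^{-1}}$ for
each $g\in G$, invertible $\mu$-a.e.\ and taken modulo equality $\mu$-a.e., such
that for each pair $g,g'$
\begin{equation}\label{cocycle}
 \Phi^{g'g}_z=\Phi^{g'}_{zg^{-1}}\,\Phi^g_z\qquad\mu\text{-a.e.}
\end{equation}
\end{defn}

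Theorem \ref{ints} says that intertwiners are, up to equivalence, triples
$(\phi,\Phi,\mu)$ with $\mu$ equivariant and fiberwise and $\Phi$ a cocycle. These are
the equivariant Hilbert bundles of the dictionary. Theorem \ref{2ints} says that
2-intertwiners are the bundle maps commuting with the cocycles.

\subsection{Invertible morphisms and 2-morphisms}

\begin{prop}\label{invertible}
If $[a]\maps(T,t)\To(T',t')$ is an isomorphism of matrix functors, then $t\sim t'$
and $a$ is invertible $t$-a.e.
\end{prop}

\begin{proof}
By Thm.\ \ref{matrix} the inverse is some $[a']$. By (\ref{comp}),
$1_{\{p'>0\}}a'a$ is the identity of $T_{y,x}$ $t$-a.e. Since $T_{y,x}\ne0$ $t$-a.e.,
we get $p'>0$ $t$-a.e. So $t\ll t'$ and $a'a=1$ $t$-a.e. By symmetry, $t'\ll t$ and
$aa'=1$ $t'$-a.e.
\end{proof}

For Dirac kernels, Thm.\ \ref{matrix} and Prop.\ \ref{invertible} read as follows.

\begin{cor}\label{dirac}
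The natural transformations $H^f\To H^f$ are the multiplications by bounded
measurable functions on $Y$. If $H^f\cong H^{f'}$, then $f=f'$.
\end{cor}

\begin{prop}\label{pullback}
Every $C^*$-equivalence $F\maps H^X\to H^Y$ is unitarily isomorphic to $H^f$ for a
measurable isomorphism $f\maps Y\to X$. Hence every measurable functor $H^X\to H^Y$
is boundedly naturally isomorphic to a matrix functor.
\end{prop}

\begin{proof}
Any operator on one fiber of a field extends by zero to an endomorphism. So the
fields with one-dimensional endomorphism algebra are, up to isomorphism, the
$\C_x$. It follows that there is a bijection $f\maps Y\to X$ such that $F\C_{f(y)}$ is
a line supported at $y$. Choose a unit vector $w_y$ in this line. Regarding
$v\in\K_{f(y)}$ as a morphism $\C_{f(y)}\to\K$, define
\[
 W^\K_y\maps\K_{f(y)}\to(F\K)_y,\qquad v\mapsto(Fv)_y\,w_y.
\]
This map is linear and natural in $\K$. It is bijective because $F$ is full and
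faithful, and isometric because $(Fv)^*Fv=F(v^*v)=\|v\|^2$.

It remains to check measurability. The fibers of $F\J$ are now known to be lines, so
the sum of a frame is a section $s$ of unit vectors. Change each $w_y$ by a phase so
that $W^\J_y(1)=s_y$. For any bounded section $\eta\maps\J\to\K$, naturality gives
\[
 W^\K_y(\eta_{f(y)})=(F\eta)_y\,s_y,
\]
and the right side is a section of $F\K$. Taking $\K=\J$ and $\eta=1_B$ and passing to
norms, we see that $f^{-1}(B)$ is measurable. So $f$ is measurable. So is $f^{-1}$, by
the same argument for a weak inverse of $F$. Letting $\eta$ run over a frame of $\K$,
we see that $W^\K\maps H^f\K\to F\K$ is measurable.

The last claim follows from the first and (\ref{subst}).
\end{proof}

\subsection{Structure theorems}

\subsubsection{Structure of representations}

\begin{theo}[Representations]\label{reps}
Let $\G=(G,H,\rhd,\partial)$ be any 2-group. Its representations on $H^X$ for which
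every $\rho(g)$ is a pullback correspond bijectively to pairs consisting of a right
action of $G$ on $X$ by measurable maps and a map $\chi\maps X\to\hom(H,\C^\times)$,
such that:
\begin{enumerate}
\item[(i)] for each $h\in H$, the function $x\mapsto\chi(x)[h]$ is measurable and bounded;
\item[(ii)] $\partial(H)$ acts trivially on $X$;
\item[(iii)] $\chi(xg)[h]=\chi(x)[g\rhd h]$ for all $x$, $g$ and $h$.
\end{enumerate}
Here $\rho(g)$ is pullback along $x\mapsto xg$, and $\rho(g,h)$ is multiplication by
$\chi(x)[h]$.
\end{theo}

\begin{proof}
Write $\rho(g)=H^{f_g}$ and $xg=f_g(x)$. Since $H^fH^{f'}=H^{f'f}$, functoriality on
morphisms says precisely that this is a right action. Apply Cor.\ \ref{dirac} to the
isomorphism $\rho(1,h)\maps\rho(1)\To\rho(\partial h)$. We get (ii), and we find that
$\rho(1,h)$ is multiplication by a bounded, measurable, nowhere zero function
$\chi(x)[h]$. So is $\rho(g,h)=\rho(1,h)\circ1_{\rho(g)}$.

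For any $\rho$ of this form, preserving vertical and horizontal composition means,
respectively,
\[
 \chi(x)[h'h]=\chi(x)[h']\,\chi(x)[h],\qquad
 \chi(x)[h'(g'\rhd h)]=\chi(x)[h']\,\chi(xg')[h].
\]
The first equation says that $\chi(x)$ is a homomorphism, so identities are preserved
too. Given the first, the second is (iii). This proves both directions.
\end{proof}

In particular, a measurable representation of a skeletal measurable 2-group is
determined by a measurable $G$-space $X$ and an equivariant measurable map
$X\to H^*$. The bound in (i), which Crane and Yetter also note \cite{CY}, holds
automatically for unitary characters.

\subsubsection{Structure of intertwiners}

\begin{theo}[Intertwiners]\label{ints}
Let $\rho_1,\rho_2$ be measurable representations of a skeletal measurable 2-group on
$H^X$ and $H^Y$. Every intertwiner $\rho_1\to\rho_2$ is equivalent to one whose
underlying functor is a matrix functor. A matrix functor $(\phi,\mu)$ can underlie an
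intertwiner only if $\mu$ is equivariant and fiberwise. For such $\mu$, the formula
$\theta_g=[\Phi^g]$ gives a bijection between cocycles and intertwiner structures on
$(\phi,\mu)$.
\end{theo}

\begin{proof}
The first claim follows from Prop.\ \ref{pullback} and the remark after Lemma
\ref{formal}. So fix a matrix functor $(\phi,\mu)$. We translate the two conditions of
that lemma.

The two sides of (\ref{new2}) are given by the scalar fields $\chi_1(x)[h]$ and
$\chi_2(y)[h]$. Since $\phi_{y,x}\ne0$ $\mu$-a.e., Thm.\ \ref{matrix} shows that
(\ref{new2}) holds exactly when these scalars agree $\mu$-a.e.\ for each $h$.
Continuous characters are determined by their values on a countable dense subset of
$H$, so this says that $\mu$ is fiberwise.

By (\ref{subst}), $\phi^g$ is the matrix functor $(\phi_{zg^{-1}},\mu^{(g)})$.
Relabelling carries densities along, so $[a_z]^g=[a_{zg^{-1}}]$. Suppose we are given
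isomorphisms $\theta_g\maps\phi\To\phi^g$. By Thm.\ \ref{matrix},
$\theta_g=[\Phi^g]$ for bounded fields $\Phi^g_z\maps\phi_z\to\phi_{zg^{-1}}$. By
Prop.\ \ref{invertible}, $\mu$ is equivariant and $\Phi^g$ is invertible $\mu$-a.e.
All the kernels in (\ref{new1}) are now equivalent to $\mu$. So $\Phi^g$ is unique
$\mu$-a.e., and by (\ref{easycomp}) equation (\ref{new1}) is the same as
(\ref{cocycle}).

Conversely, let $\mu$ be equivariant and let $\Phi$ be a cocycle. Then
$\theta_g=[\Phi^g]$ satisfies (\ref{new1}), again by (\ref{easycomp}). Almost
everywhere $\Phi^1$ is an invertible idempotent, so $\theta_1=1_\phi$. Hence by
(\ref{new1}) each $\theta_g$ is invertible, with inverse $(\theta_{g^{-1}})^g$.
\end{proof}

\subsubsection{Structure of 2-intertwiners}

\begin{theo}[2-Intertwiners]\label{2ints}
Let $(\phi,\Phi,\mu)$ and $(\psi,\Psi,\nu)$ be intertwiners from $\rho_1$ to $\rho_2$.
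The 2-intertwiners between them correspond bijectively to the bounded fields of
operators $m_z\maps\phi_z\to\psi_z$, modulo equality $\sqrt{\mu\nu}$-a.e., such that
for each $g\in G$
\[
 \Psi^g_z\,m_z=m_{zg^{-1}}\,\Phi^g_z\qquad\sqrt{\mu\nu}\text{-a.e.}
\]
\end{theo}

\begin{proof}
By Thm.\ \ref{matrix}, the 2-morphisms $\phi\To\psi$ are the $[m]$, with $m$ unique
$\sqrt{\mu\nu}$-a.e. Since $\nu\sim\nu^{(g)}$ and $\mu\sim\mu^{(g)}$, rule
(\ref{easycomp}) applies to both sides of (\ref{new3}), which becomes
$[\Psi^g_zm_z]=[m_{zg^{-1}}\Phi^g_z]$. This means that the two fields agree
$\sqrt{\mu\nu^{(g)}}$-a.e. Equivalent kernels have densities that are positive on
the same set, up to null sets, so $\sqrt{\mu\nu^{(g)}}\sim\sqrt{\mu\nu}$ by
(\ref{fractions}).
\end{proof}

This completes the proof of the dictionary.

\subsection{Equivalence, retraction, and decomposition}
\label{retracts}

In this section all representations are measurable representations of a fixed
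skeletal measurable 2-group. Let $\rho,\rho'$ be given by $\chi\maps X\to H^*$ and
$\chi'\maps X'\to H^*$. A {\bf\boldmath map over $H^*$} is an equivariant measurable map
$f\maps X'\to X$ with $\chi f=\chi'$.

In \cite{BBFW} attention is restricted to `measurable' intertwiners, whose cocycles
satisfy extra conditions in the variable $g$. The intertwiners we construct below
have $\Phi=1$, so the results hold with or without this restriction. The first is
\cite[Thm.\ 70]{BBFW}.

\begin{theo}[Equivalent representations]\label{equiv}
The representations $\rho$ and $\rho'$ are equivalent if and only if $X$ and $X'$ are
isomorphic over $H^*$.
\end{theo}

\begin{proof}
The functor underlying an invertible intertwiner $\rho\to\rho'$ is a
$C^*$-equivalence. By Prop.\ \ref{pullback} we may take it to be
$(\C,\delta_{f(x')})$ for a measurable isomorphism $f\maps X'\to X$. By Thm.\
\ref{ints} this kernel is equivariant and fiberwise, which says that $f$ is a map
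over $H^*$. Conversely, pullback along an isomorphism over $H^*$ is invertible and
commutes strictly with the representations.
\end{proof}

The {\bf 2-sum} of representations is given by the disjoint union of their spaces,
and the {\bf null} representation by the empty space. We call $\rho'$ a
{\bf 2-summand} of $\rho$ if $\rho$ is equivalent to the 2-sum of $\rho'$ and some
$\rho''$. We call it a {\bf retract} if there are intertwiners
$\phi\maps\rho'\to\rho$ and $\psi\maps\rho\to\rho'$ with $\psi\phi$ equivalent to the
identity. A non-null representation is {\bf indecomposable} (resp.\
{\bf irretractable}) if each of its 2-summands (resp.\ retracts) is null or
equivalent to it.

\begin{theo}[Retracts]\label{retract}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\rho'$ is a retract of $\rho$;
\item[(b)] $X'$ is isomorphic over $H^*$ to an invariant measurable subset of $X$;
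\item[(c)] $\rho'$ is a 2-summand of $\rho$.
\end{enumerate}
\end{theo}

\begin{proof}
By Thm.\ \ref{equiv}, (b) and (c) are equivalent. Given (b), extension by zero
followed by restriction proves (a).

Assume (a). By Thm.\ \ref{ints} we may suppose the two intertwiners are matrix
functors $(\phi,\mu)$ and $(\psi,\nu)$, with equivariant and fiberwise kernels. The
set $D=\{x\in X:\mu_x\ne0\}$ is measurable and invariant. Every field $\phi\K$
vanishes outside $D$, while $\phi\J$ vanishes nowhere on $D$. For $w\in X'$ we have
\begin{equation}\label{line}
 \K_w\cong(\psi\phi\K)_w=\direct_D\extd\nu_w\,\psi_{w,x}\otimes(\phi\K)_x.
\end{equation}
When $\K=\J$ this space is a line, and the integrand is nonzero almost everywhere. So
$\nu_w(D)>0$, and $D$ does not contain two disjoint sets of positive $\nu_w$-measure.
Hence $\nu_w|_D$ is concentrated at a single point $f(w)$.

The map $f$ is measurable, since $f^{-1}(B)=\{w:\nu_w(B\cap D)>0\}$. It is a map over
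$H^*$, since $\nu$ is equivariant and fiberwise. Now (\ref{line}) shows that
$\K_w\ne0$ if and only if $(\phi\K)_{f(w)}\ne0$. Taking $\K$ supported at one point, we
see that $f$ is injective. The Lusin--Souslin theorem gives (b).
\end{proof}

\begin{cor}\label{transitive}
A representation on $H^X$ is indecomposable if and only if it is irretractable, if
and only if $X$ is a single $G$-orbit.
\end{cor}

\begin{proof}
Retracts and 2-summands coincide. A single orbit has no proper nonempty invariant
subset. If $X$ has several orbits, any one of them is measurable and gives a non-null
2-summand. This is not equivalent to $\rho$, by Thm.\ \ref{equiv}.
\end{proof}

For indecomposable representations this is \cite[Thm.\ 85]{BBFW}. For irretractable
ones it contradicts \cite[Thm.\ 87]{BBFW}, according to which $\chi$ must also be
injective. The argument given there pulls back along $\chi$, integrates over the
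fibers, and checks that the composite has a Dirac kernel. But the Hilbert space of
this composite is $L^2$ of a fiber, which need not be a line.

For a concrete counterexample, let $G=\Z/2$ act on $X=G$ by translation, and let $H$
be trivial. Then $\chi$ maps two points to one. An intertwiner in either direction
between this representation and the one-point representation has two matrix entries
of equal dimension. So any composite $H^{\rm pt}\to H^X\to H^{\rm pt}$ sends $\C$ to a
space of even or infinite dimension, and cannot be equivalent to the identity.

\section{Conclusion}

Each equation in Section \ref{sec2} involves only finitely many functors, and
finitely many kernels always have a common denominator. This is why the calculations
take the same form as in finite dimensions. The argument used no topology on $G$
before Cor.\ \ref{transitive}, and needed only a countable dense subset of $H$.

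We have not revisited the finer theory of irreducible intertwiners in \cite{BBFW}.
Nor does Cor.\ \ref{transitive} decide which representations are irreducible in the
sense of \cite{BBFW} or \cite{BM}. It does show that the orbits in $H^*$, which serve
as edge labels in spin foam models \cite{BW}, are not singled out by
irretractability. It would be useful to know which categorical property
characterizes them.

\appendix

\section{Tools from measure theory}
\label{tools}

Besides the Radon--Nikodym theorem for finite measures, we use the following
standard facts.

\subsection{Measurable fields and kernels}

A {\bf field of Hilbert spaces} on $X$ is a family $\K_x$ with a linear space of
vector fields, its {\bf sections}, subject to three axioms. Sections have measurable
norm. A vector field having measurable inner product with every section is a section.
Some sequence of sections is dense in every fiber. A family of bounded operators is
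{\bf measurable} if it takes sections to sections.

The pointwise Gram--Schmidt process and Parseval's identity give the following; see
\cite[Part II, Chap.\ 1]{Dix} or \cite[\S7.4]{Fol}.
\begin{itemize}
\item Every field has a frame.
\item Let $\xi_n$ be a sequence of vector fields, total in each fiber, with
measurable inner products. There is exactly one field structure for which they are
sections. Its sections are the vector fields having measurable inner product with
every $\xi_n$. This defines tensor products and pullbacks of fields.
\item A family of bounded operators taking each such $\xi_n$ to a section is
measurable, and so is its adjoint.
\end{itemize}

If $\lambda$ is a kernel and $u$ is a bounded measurable function on $Y\times X$, then
$y\mapsto\int\extd\lambda_y\,u(y,x)$ is measurable, by the monotone class theorem.

\subsection{Measurable groups and $G$-spaces}

A measurable homomorphism between second countable locally compact Hausdorff groups
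is continuous \cite[Thm.\ 9.10]{Kec}. This reconciles the two descriptions of $H^*$.

The remaining facts are used only in Section \ref{retracts}.
\begin{itemize}
\item A nonzero finite measure on a standard Borel space, for which no two disjoint
sets both have positive measure, is concentrated at a point. To see this, intersect
the sets of full measure in a countable algebra that separates points.
\item (Lusin--Souslin) An injective measurable map between standard Borel spaces has
measurable image, and is an isomorphism onto that image \cite[Cor.\ 15.2]{Kec}.
\item The orbits of a measurable action of a second countable locally compact
Hausdorff group on a standard Borel space are measurable \cite[Cor.\ 5.8]{Var}.
\end{itemize}

\end{document}
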